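\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}

\begin{document}
\title[The Postnikov--Stanley Conjecture for Classical Root Systems]
{A Short Proof of the\\ Postnikov--Stanley Conjecture\\
for the Classical Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Postnikov and Stanley conjectured that the characteristic polynomials of
certain truncated affine Weyl arrangements have all their roots on a
vertical line. Athanasiadis proved this for the root systems $A_{n-1}$,
$B_n$, $C_n$, $D_n$ and $BC_n$ by a separate enumeration in each type.
We give a short proof of his theorem. A single count of lattice points in
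alcoves, based on an idea of Yoshinaga, covers all types and all
parameters. The characteristic polynomial is then obtained by adding the
resulting formulae over residue classes. The type enters only through the
coefficients of the highest root.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite arrangement $\A$ of affine hyperplanes in $\R^l$, order the
nonempty intersections of its hyperplanes by reverse inclusion and let
$\mu$ be the M\"obius function of the resulting poset $L_\A$. The
\textit{characteristic polynomial} of $\A$ is
\[ \chi(\A, q) = \sum_{X \in L_\A} \mu(\R^l, X) \, q^{\dim X}. \]
Postnikov and Stanley \cite{PS} found deformations of the braid arrangement
for which the roots of this polynomial lie on a vertical line in the
complex plane. They conjectured that this ``Riemann hypothesis'' extends to
the other root systems.

\vspace{0.1 in}
\textit{The main result}. Let $\Phi$ be a crystallographic root system of
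rank $l$, possibly non-reduced, with positive roots $\Phi^+$. We regard the
roots as linear forms on $\R^l$. For integers $0 \leq a \leq b$, let
$\A^{[1-a,b]}(\Phi)$ be the set of hyperplanes
\[ \alpha(x) = k, \qquad \alpha \in \Phi^+, \quad k \in \Z, \quad
   1-a \leq k \leq b. \]
The cases $a=0$ and $a=b$ give the extended Linial and Shi arrangements,
respectively.

\begin{conjecture}{\rm (\cite[\S 9]{PS})} \label{conj}
Suppose that $\Phi$ is irreducible, $0 \leq a \leq b$ and
$(a,b) \neq (0,0)$, and let $\A = \A^{[1-a,b]}(\Phi)$. Then every root of
$\chi(\A,q)$ has real part $\#\A/l$.
\end{conjecture}

\noindent
\textit{Note}. Since $\chi(\A,q) = q^l - \#\A \, q^{l-1} + \cdots$, the
roots have mean $\#\A/l$. It is therefore enough to place them on some
vertical line.

\smallskip
We give a new proof of the following theorem, which is due to Postnikov and
Stanley for $A_{n-1}$ and to Athanasiadis in the other cases.

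\begin{theorem}{\rm (\cite[Thm.\ 1.2]{Ath2})} \label{main}
The conclusion of Conjecture \ref{conj} is true for all $n \geq 2$ when
$\Phi$ is $A_{n-1}$, $B_n$, $C_n$, $D_n$ or $BC_n$.
\end{theorem}

The proof in \cite{Ath2} counts placements of signed integers and balls,
one type at a time, for the intervals $[0,b]$. Other intervals are reached
by further bijections and computations, which depend on the type and on the
parities of the endpoints. Yoshinaga \cite{Yo1} later found a uniform
description for reduced $\Phi$. He expressed the number of points modulo
$q$ off the arrangement in terms of the Ehrhart quasi-polynomial of an
alcove and the Eulerian polynomial of Lam and Postnikov \cite{LP}. Tamura
\cite{Ta} turned this expression into a product formula. To do so he
decomposed the quasi-polynomial and averaged the pieces, using a
factorization from \cite{LP} and a generalization of the root of unity
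lemma \cite[Lemma 2.2]{Ath2}. His formula proves the conjecture when
$b-a+1$ is prime to the coefficients of the highest root and reduces it to
finitely many cases for each $\Phi$, which he checked by computer in the
exceptional types. These papers do not treat $BC_n$.

\smallskip
Our proof is closest to those of Yoshinaga and Tamura. The assignment of
lattice points to alcoves by a small perturbation comes from \cite{Yo1},
and the comparison with the empty arrangement from
\cite[Remark 2.10]{Yo2}. Averages over residue classes appear in
\cite{Yo2, Ta}, and the last step, Lemma \ref{line}, is that of \cite{PS}.
There are two simplifications. First, the count in an alcove is reduced to
$l+1$ linear inequalities by an argument of a few lines, which applies to
every $a$ and $b$ and to $BC_n$ as well. Second, the count gives one
formula on each residue class modulo $b-a+1$, and we observe that the
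formulae on all classes containing odd integers must agree, since each of
them equals $\chi(\A,q)$. Adding them gives the product formula at once.
This removes the root of unity lemma and the calculus of quasi-polynomials.
Nothing about Eulerian polynomials is needed.

\vspace{0.1 in}
Section 2 collects the standard facts that we use. Section 3 contains the
count and Section 4 deduces Theorem \ref{main}. Section 5 comments on shifts
of the interval and on the exceptional root systems.

\section{Background}

We need the finite field method only in its usual form, for large primes.

\begin{theorem}{\rm (\cite[Thm.\ 2.2]{Ath1} \cite[Thm.\ 5.15]{St})}
\label{ff}
Let $\A$ be an arrangement in $\R^l$ given by equations with integer
coefficients. For every sufficiently large prime $q$, the number of points
of $(\Z/q\Z)^l$ which satisfy none of the equations is $\chi(\A,q)$.
\end{theorem}

\textit{Root systems}. Let $\Phi$ be irreducible. We use the simple roots
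$\alpha_1,\ldots,\alpha_l$ as coordinates on $\R^l$, so that
$\alpha_i(x) = x_i$ and every positive root is a linear form with
nonnegative integer coefficients. The \textit{highest root}
$\theta = c_1\alpha_1 + \cdots + c_l\alpha_l$ has the property that
$\theta - \alpha$ has nonnegative coefficients for every root $\alpha$
\cite[Ch.\ VI, \S 1.8]{Bo}. Put $c_0 = 1$ and $h = c_0 + \cdots + c_l$. We
call $c_0,\ldots,c_l$ the \textit{marks}. In the classical types every mark
is $1$ or $2$, and the number $u$ of marks equal to $1$ is as follows:
\begin{equation} \label{table}
\begin{array}{c|cccc}
\Phi & A_l & B_l, \, C_l \ (l \geq 2) & D_l \ (l \geq 4) & BC_l \\ \hline
u & l+1 & 2 & 4 & 1
\end{array}
\end{equation}
For the reduced systems see the plates of \cite{Bo}. For $BC_l$ the simple
roots are $e_1-e_2,\ldots,e_{l-1}-e_l, e_l$, and $\theta = 2e_1$ is twice
their sum.

\smallskip
An \textit{affine root} is a function $\beta = \alpha + k$ on $\R^l$ with
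$\alpha \in \Phi$ and $k \in \Z$. We call it \textit{ascending} if
$\alpha \in \Phi^+$. The zero sets of the affine roots cut $\R^l$ into open
regions, the \textit{alcoves}. One of them is
\[ \Delta_0 = \{ x : 0 < \alpha(x) < 1 \text{ for all }
   \alpha \in \Phi^+ \}. \]
The group generated by the reflections in these zero sets permutes the
affine roots and acts transitively on the alcoves \cite[\S\S 4.1, 4.3]{Hu}.
This holds for $BC_l$ too. Its affine roots are permuted because its Cartan
numbers are integers, and they define the same hyperplanes as those of
$C_l$.

\begin{lemma} \label{walls}
For each alcove $\Delta$ there are affine roots $\beta_0,\ldots,\beta_l$,
positive on $\Delta$, such that $c_0\beta_0 + \cdots + c_l\beta_l = 1$ and
every affine root positive on $\Delta$ is a sum of some of the $\beta_i$,
with repetitions allowed.
\end{lemma}
\begin{proof}
By transitivity we may take $\Delta = \Delta_0$. Let $\beta_0 = 1-\theta$
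and $\beta_i = \alpha_i$ for $i \geq 1$. The relation is clear. If
$\alpha + k$ is positive on $\Delta_0$, then either $\alpha \in \Phi^+$ and
$k \geq 0$, or $-\alpha \in \Phi^+$ and $k \geq 1$. In both cases
$k\theta + \alpha$ has nonnegative integer coefficients, and
$\alpha + k = k\beta_0 + (k\theta + \alpha)$.
\end{proof}

We refer to $\beta_0,\ldots,\beta_l$ as the \textit{walls} of $\Delta$.

\vspace{0.1 in}
\noindent
\textit{Notation}. Let $\phi_m(t) = 1 + t + \cdots + t^{m-1}$, and let $S$
be the operator on polynomials given by $Sf(q) = f(q-1)$.

\begin{lemma}{\rm (\cite[\S 9]{PS})} \label{line}
Let $g$ be a polynomial with $g(1) \neq 0$ whose nonzero roots lie on the
unit circle. If $f$ is a nonconstant polynomial whose roots lie on a
vertical line, then so is $g(S)f$.
\end{lemma}
\begin{proof}
The operator $g(S)$ preserves degrees, and $S$ merely translates roots. By
factoring $g$ we may thus assume that $g(S) = S - \zeta$ with
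$|\zeta| = 1$. Let the roots $\lambda_j$ of $f$ have real part $r$. If
$f(z-1) = \zeta f(z)$, then
$\prod_j |z-1-\lambda_j| = \prod_j |z-\lambda_j|$. The difference
$|z-\lambda_j|^2 - |z-1-\lambda_j|^2 = 2(\operatorname{Re} z - r) - 1$ does
not depend on $j$, so it must vanish. Hence
$\operatorname{Re} z = r + 1/2$.
\end{proof}

\section{A count for all root systems}

In this section $\Phi$ is any irreducible root system and
$0 \leq a \leq b$. The case $a=b=0$, in which the arrangement is empty, is
allowed. We set
\[ m = b-a+1. \]
For an integer $q \geq 1$, call $x \in \Z^l$ \textit{$q$-admissible} if no
$\alpha(x)$ with $\alpha \in \Phi^+$ is congruent modulo $q$ to an integer
in $[1-a,b]$. Let $N(q)$ be the number of $q$-admissible points in
$\{1,\ldots,q\}^l$.

\smallskip
For an affine root $\beta = \alpha + k$ write
\[ \beta(x,q) = \alpha(x) + kq, \qquad
   \kappa(\beta) = \begin{cases} b+1 & \text{if $\beta$ is ascending,} \\
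   a & \text{otherwise.} \end{cases} \]
Fix $v \in \Delta_0$. To $x \in \Z^l$ and $q \geq 1$ we attach the point
$x^* = (x-v)/q$. If $\beta = \alpha + k$ is ascending, then
$q\beta(x^*) = \beta(x,q) - \alpha(v)$ with $0 < \alpha(v) < 1$. Hence
\begin{equation} \label{sign}
\beta(x^*) > 0 \ \text{ if } \ \beta(x,q) \geq 1, \qquad
\beta(x^*) < 0 \ \text{ if } \ \beta(x,q) \leq 0.
\end{equation}
In particular, $x^*$ lies in exactly one alcove.

\begin{lemma} \label{key}
Let $\Delta$ be an alcove with walls $\beta_0,\ldots,\beta_l$. Then $x$ is
$q$-admissible and $x^* \in \Delta$ if and only if
$\beta_i(x,q) \geq \kappa(\beta_i)$ for $0 \leq i \leq l$.
\end{lemma}
\begin{proof}
Consider first the ascending affine roots $\beta$. By (\ref{sign}),
$x^* \in \Delta$ means that $\beta(x,q) \geq 1$ when $\beta$ is positive on
$\Delta$ and $\beta(x,q) \leq 0$ when $-\beta$ is. Admissibility means that
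each $\beta(x,q)$ is at least $b+1$ or at most $-a$. Since $a,b \geq 0$,
the two conditions together say that $\beta(x,q) \geq b+1$ in the first
case and $-\beta(x,q) \geq a$ in the second. In other words, they say that
\begin{equation} \label{all}
\beta(x,q) \geq \kappa(\beta) \quad
\text{for every affine root $\beta$ positive on $\Delta$.}
\end{equation}

It remains to deduce (\ref{all}) from the inequalities for the walls. Write
$\beta$ as a sum of walls, by Lemma \ref{walls}. At $(x,q)$ each summand is
at least $a$, which is nonnegative, so $\beta(x,q) \geq a$. If $\beta$ is
ascending, then so is one of the summands, and therefore
$\beta(x,q) \geq b+1$.
\end{proof}

\begin{proposition} \label{series}
There is a polynomial $R$, depending only on $\Phi$, such that
\begin{equation} \label{rational}
\sum_{q \geq 1} N(q) \, t^q =
\frac{t^{ah} \, R(t^m)}{\prod_{i=0}^{l} (1-t^{c_i})}.
\end{equation}
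\end{proposition}
\begin{proof}
A point $x \in \Z^l$ belongs to $\{1,\ldots,q\}^l$ exactly when $x^*$
belongs to the cube $(0,1)^l$. This cube contains finitely many alcoves and
is disjoint from the others. We sort the pairs $(x,q)$ counted on the left
of (\ref{rational}) according to the alcove $\Delta \subseteq (0,1)^l$
which contains $x^*$.

Fix $\Delta$ and put $y_i = \beta_i(x,q)$ for $0 \leq i \leq l$. By Lemma
\ref{walls} we have $q = \sum_i c_i y_i$, and each coordinate
$x_j = \alpha_j(x)$ is an integer linear combination of the $y_i$. Hence the
linear map $(x,q) \mapsto (y_0,\ldots,y_l)$ is a bijection of $\Z^{l+1}$.
By Lemma \ref{key}, the pairs belonging to $\Delta$ correspond to the
vectors with $y_i \geq \kappa(\beta_i)$ for all $i$. (Such a vector
automatically has $q \geq 1$: as $\sum_i c_i\beta_i$ is constant, some wall
is ascending.) The contribution of $\Delta$ is therefore
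\[ \prod_{i=0}^{l} \frac{t^{c_i \kappa(\beta_i)}}{1-t^{c_i}} =
   \frac{t^{ah + m \, d(\Delta)}}{\prod_{i=0}^{l} (1-t^{c_i})}, \]
where $d(\Delta)$ is the sum of the marks $c_i$ for which $\beta_i$ is
ascending. Take $R(t) = \sum_{\Delta \subseteq (0,1)^l} t^{d(\Delta)}$.
\end{proof}

For reduced $\Phi$ this is Yoshinaga's formula \cite[Thm.\ 5.3]{Yo1},
written as a generating function. There is no need to compute $R$, since
the empty arrangement determines it.

\begin{corollary} \label{product}
Let $P(t) = t^{ah} \prod_{i=0}^{l} \phi_m(t^{c_i})$. Then
\[ \sum_{q \geq 1} N(q) \, t^q = P(t) \sum_{j \geq 0} j^l \, t^{mj}. \]
\end{corollary}
\begin{proof}
For $a=b=0$ we have $m=1$ and $N(q) = q^l$, so (\ref{rational}) gives
$R(t) = \prod_i (1-t^{c_i}) \sum_j j^l t^j$. Substitute this in the general
case of (\ref{rational}).
\end{proof}

\section{Proof of the Main Theorem}

Now let $\Phi$ be one of the root systems in (\ref{table}) and write
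$\chi(q)$ for the characteristic polynomial of $\A^{[1-a,b]}(\Phi)$. Let
$P_{\rm odd}$ be the sum of the terms of odd degree in $P$.

\begin{proposition} \label{formula}
We have
\[ \chi(q) = \begin{cases}
   m^{-l-1} \, P(S) \, q^l & \text{if $\Phi = A_l$ or $m$ is odd,} \\
   2m^{-l-1} \, P_{\rm odd}(S) \, q^l & \text{otherwise.}
   \end{cases} \]
\end{proposition}
\begin{proof}
Let $c = 1$ if $\Phi = A_l$ and $c = 2$ otherwise. The denominator in
(\ref{rational}) divides $(1-t^c)^{l+1}$. By the binomial series, $N(q)$
agrees with a polynomial for all large $q \equiv 1 \pmod c$. These values
of $q$ include all large primes, so by Theorem \ref{ff} the polynomial is
$\chi$.

For a residue class $s$ modulo $m$, let $P_s(t) = \sum_{k \in s} p_k t^k$,
where $p_k$ is the coefficient of $t^k$ in $P$. For large $q \in s$,
Corollary \ref{product} gives
\[ N(q) = \sum_{k \in s} p_k \left( \frac{q-k}{m} \right)^l
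        = m^{-l} \, P_s(S) \, q^l. \]
If $s$ contains an integer congruent to $1$ modulo $c$, then it contains
arbitrarily large ones, and we obtain the identity of polynomials
\[ \chi(q) = m^{-l} \, P_s(S) \, q^l. \]
Add these identities. If $c=1$ or $m$ is odd, all $m$ classes occur and the
$P_s$ sum to $P$. Otherwise the $m/2$ odd classes occur and the $P_s$ sum
to $P_{\rm odd}$.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{main}.} We have $D_3 = A_3$, while
$D_2 = A_1 \times A_1$ has characteristic polynomial $(q-a-b)^2$. So we may
assume that $\Phi$ is listed in (\ref{table}). We apply Lemma \ref{line} to
$f = q^l$, with $g = P$ or $g = P_{\rm odd}$ as in Proposition
\ref{formula}. In both cases $g(1) > 0$, and we must check that the nonzero
roots of $g$ lie on the unit circle.

For $P$ this is clear from the definition. In the remaining case
$\Phi \neq A_l$ and $m$ is even. Then
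$\phi_m(t) = (1+t) \, \phi_{m/2}(t^2)$, so
\[ P(t) = t^{ah} (1+t)^u \cdot \phi_{m/2}(t^2)^u \, \phi_m(t^2)^{l+1-u}. \]
The last two factors are polynomials in $t^2$ with all their roots on the
unit circle. Hence only the odd part of $t^{ah}(1+t)^u$ needs to be
examined. For $u=1$ it is a power of $t$. For $u=2$ and $u=4$ the number
$h = 2l+2-u$ is even, and the odd part is
\[ 2t^{ah+1} \qquad \text{and} \qquad 4t^{ah+1}(1+t^2), \]
respectively. Thus the roots of $\chi$ lie on a vertical line. By the Note
following Conjecture \ref{conj}, their real part is $\#\A/l$.
\qed

\section{Remarks}

1. Proposition \ref{formula} contains the formulae of
\cite[\S\S 3--4]{Ath2} for the five families. It also explains the shift
relations proved there, since for fixed $m$ the parameter $a$ enters $P$
only through the factor $t^{ah}$. For the root systems in (\ref{table}) we
get
\[ \chi(\A^{[1-a,b]}(\Phi), q) = \chi(\A^{[1,b-a]}(\Phi), q-ah), \]
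except when $\Phi = BC_l$, $m$ is even and $a$ is odd. In that case $ah$ is
odd, and the shift is $ah-1$.

\vspace{0.1 in}
2. Lemma \ref{key} says that within an alcove only the hyperplanes parallel
to its walls matter. For the Catalan arrangements a reduction of this kind
was used in \cite{Ath3}. Its validity for subsets of $\Phi^+$ is studied in
\cite{ATY} under the name of compatibility.

\vspace{0.1 in}
3. The argument also covers part of the exceptional cases. Let $c$ be the
least common multiple of the marks. By (\ref{rational}), Theorem \ref{ff}
and Dirichlet's theorem on primes in progressions, $N(q) = \chi(q)$ for all
large $q$ prime to $c$. The proof of Proposition \ref{formula} then shows
that $\chi(q)$ is a constant multiple of $G(S) \, q^l$, where $G$ consists
of the terms of $P$ whose degree is prime to $\gcd(m,c)$.

If $\gcd(m,c) = 1$, then $G = P$, which is Tamura's formula \cite{Ta}. If
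$\gcd(m,c)$ is $2$ or $4$, then $G = P_{\rm odd}$. Since $h$ is even in the
exceptional types, $G$ is then the product of a power of $t$, cyclotomic
polynomials and the odd part of $\prod_{c_i \text{ odd}} (1+t^{c_i})$. This
odd part is as follows:
\[ \begin{array}{c|c|c}
\Phi & \text{odd marks} & \text{odd part} \\ \hline
G_2, \, F_4 & 1,3 & t(1+t^2) \\
E_6 & 1,1,1,3 & t(3+2t^2+3t^4) \\
E_7 & 1,1,3,3 & 2t(1+t^2)(1+t^4) \\
E_8 & 1,3,3,5 & t(1+t^2)^2(1+t^6)
\end{array} \]
All the nonzero roots lie on the unit circle. Conjecture \ref{conj} thus
follows, without a computer, whenever $m$ is prime to $3$ (to $15$ for
$E_8$). For other $m$, Lemma \ref{line} need not apply to $G$. For $G_2$
and $m=3$, for instance, $G$ has the factor $1+2t+2t^3+t^4$, which vanishes
in $(-1,0)$. For these cases we refer to \cite{Yo2, Ta}.

\end{document}
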